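# A short proof of Reiser's theorem on tangent cones of Ricci limit spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Reiser proved that any finitely many closed manifolds with core metrics occur as cross sections of tangent cones at one point of a non-collapsed Ricci limit space. We give a short proof that uses only Perelman's gluing lemma and textbook geometry.

## 1. Introduction

Manifolds are smooth and connected. A *core* is a compact Riemannian $n$-manifold with $\mathrm{Ric}>0$ whose boundary is a round sphere with positive definite second fundamental form. A Ricci-positive metric on a closed manifold $M$ is a *core metric* if removing the interior of some embedded disc leaves a core.

**Theorem** (Reiser [R1, Theorem A]). *Let $M_1,\dots,M_\ell$ be closed $n$-manifolds that admit core metrics. Then there are a non-collapsed Ricci limit space $(Y^{n+1},d_Y,y)$ and metrics $d_i$ on $M_i$ such that every cone $C(M_i,d_i)$ is a tangent cone of $Y$ at $y$.*

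As in [R1], $d_i$ induces the topology of $M_i$ and is Riemannian away from at most $2\ell-1$ points. Our approximating manifolds are complete and have $\mathrm{Ric}>0$.

### Previous work

Colding and Naber [CN] found the first point with non-homeomorphic tangent cones, with cross sections $S^4$ and $\mathbb{CP}^2\#\overline{\mathbb{CP}}{}^2$. Reiser's proof of the general theorem is the only one I know of. It uses:

1. the realization theorem of Colding and Naber [CN, Theorem 1.1];
2. Perelman's "docking station", including his neck construction [Pe, Bu1];
3. a criterion for a metric with a reflection symmetry to be "Ricci closable", which rests on a theorem of Lawson [La] and three deformation theorems: [Wr], [R2, Proposition 2.15] and [Bu2, Theorem C];
4. Perelman's gluing lemma, applied smoothly and with uniform bounds along a degenerating family.

### What is new

We keep the outline of [CN, R1]: put the cores into a doubled connected sum, shrink all but one, and vary the cross section slowly with the scale. We quote none of the items 1–4.

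- **One lemma does the work of both 1 and 2.** Any path of metrics has small energy if it is traversed slowly, and this energy can be paid for by a small decrease of the cone angle (Lemma 1). In dimension $n+1$ this gives the limit space. In dimension $n$ it gives the necks, so Perelman's separate neck computation disappears.
- **A convex body replaces 3.** We construct the double as the boundary of a convex set in a Riemannian product, so it comes with its filling (Lemma 4).
- **An explicit formula replaces 4** (Lemma 2). We only ever glue individual metrics.

Lemma 1 is a variant of [CN, Lemma 2.1], from which I take the use of Moser's argument [Mo]. Burdick [Bu2] also turns isotopies into necks. The ambient sphere in Lemma 3 is an explicit version of Perelman's. Viewing a double as a hypersurface in a product goes back to Gromov and Lawson [GL], and perturbing $\mathrm{Ric}\ge0$ conformally is in the spirit of Ehrlich [Eh].

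### Conventions and tools

For a unit normal $\nu$ we set $\mathrm{II}(v,w)=\langle\nabla_v\nu,w\rangle$. On a boundary, $\nu$ points outward. *Scaling by $\lambda$* multiplies lengths by $\lambda$ and divides principal curvatures by $\lambda$. The unit round metric on $S^m$ is $ds_m^2$.

**Gluing lemma** ([Pe, §4]; for a detailed proof see [BWW, §2]). *Let two manifolds with $\mathrm{Ric}>0$ be glued by an isometry of compact boundary components along which $\mathrm{II}_1+\mathrm{II}_2>0$. Then the union has a smooth metric with $\mathrm{Ric}>0$ that agrees with the given metrics outside an arbitrarily small neighbourhood of the seam.*

For Gromov–Hausdorff limits we use the following observation.

**(C)** In a length space, collapsing each of $j$ disjoint compact sets of diameter at most $\varepsilon$ to a point changes distances by at most $j\varepsilon$. So two length spaces that agree outside $j$ such sets are $O(j\varepsilon)$-close.

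If $n=2$, every core is a disc by Gauss–Bonnet. Then $M_i=S^2$, and the round $S^3$ serves as $Y$. From now on $n\ge3$.

## 2. Slow cones

**Lemma 1.** *Let $Z$ be a closed manifold of dimension $m\ge2$, and let $0<\beta<1$. Let $(\bar h_s)_{s\in\mathbb R}$ be a smooth path of metrics on $Z$ with constant volume and $\mathrm{Ric}\ge m-1$. Then there are a nondecreasing surjection $\sigma:\mathbb R\to\mathbb R$, a smooth path of metrics $h_t$ isometric to $\bar h_{\sigma(t)}$, and a smooth decreasing function $b:\mathbb R\to(\beta,1)$ such that the metric*
$$G=e^{2t}\big(b(t)^{-2}dt^2+h_t\big)\quad\text{on }\mathbb R\times Z$$
*has the following properties.*

- (a) *$\mathrm{Ric}_G>0$.*
- (b) *The principal curvatures of $\{t\}\times Z$, for the normal in the direction of $\partial_t$, lie in $(\beta e^{-t},e^{-t})$.*
- (c) *$\max_Z|\partial_th_t|_{h_t}\to0$ as $|t|\to\infty$.*

*Proof.* **Fixing the volume form.** Since the volume is constant, the equation $\Delta_{\bar h_s}u_s=-\frac12\operatorname{tr}_{\bar h_s}\partial_s\bar h_s$ has a unique solution of mean zero, and it depends smoothly on $s$. Pulling back by the flow of $\nabla u_s$, we may assume that the volume density of $\bar h_s$ is independent of $s$.

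For a reparametrization $h_t=\bar h_{\sigma(t)}$, put $A=\frac12h_t^{-1}\dot h_t$, where a dot denotes $\partial_t$. Then $\operatorname{tr}A=0$. Norms and divergences below refer to $h_t$.

**Slowing down.** Fix a smooth nondecreasing map of $[0,1]$ onto itself that is constant near both ends. Use it to let $\sigma$ run through each interval $[k,k+1]$, $k\in\mathbb Z$, in time $T_k\ge1$. During that time
$$|A|+|\dot A|+|\operatorname{div}A|\le C_k/T_k,$$
with $C_k$ independent of $T_k$. The square of this bound has time integral $C_k^2/T_k$. So, given $\eta>0$, we can choose the $T_k$ so large that some smooth function $\varepsilon:\mathbb R\to(0,\eta)$ satisfies
$$|A|+|\dot A|+|\operatorname{div}A|\le\varepsilon(t),\qquad \int_{\mathbb R}\varepsilon^2<\eta,\qquad \lim_{|t|\to\infty}\varepsilon(t)=0 .$$
This gives (c).

**Choosing $b$.** Fix $\beta<b_0<b_1<1$, put $c=(1-b_1^2)/2$, and define
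$$b(t)^2=b_1^2-\Big(1+\frac2c\Big)\int_{-\infty}^t\varepsilon^2 .$$
For small $\eta$ we have $b_0<b<b_1$. The slices have unit normal $\nu=be^{-t}\partial_t$ and shape operator $S=be^{-t}(I+A)$. Hence (b) holds for small $\eta$.

**Curvature.** For equidistant slices, the Riccati, Codazzi and Gauss equations give the normal, mixed and tangential parts of the Ricci tensor as
$$-\nu(\operatorname{tr}S)-\operatorname{tr}S^2,\qquad \operatorname{div}S-d\operatorname{tr}S,\qquad \mathrm{Ric}_{\rm slice}-\partial_\nu S-(\operatorname{tr}S)S .$$
Let $v$ be an $h_t$-unit vector and put $E=e^{-t}v$. Substituting $S$ and using $\operatorname{tr}A=0$, we get
$$\begin{aligned}
e^{2t}\,\mathrm{Ric}_G(\nu,\nu)&=-mb\dot b-b^2|A|^2,\\
e^{2t}\,\mathrm{Ric}_G(\nu,E)&=b\,(\operatorname{div}A)(v),\\
e^{2t}\,\mathrm{Ric}_G(E,E)&=\mathrm{Ric}_{h_t}(v,v)-\big((m-1)b^2+b\dot b\big)\big(1+\langle Av,v\rangle\big)-b^2\langle\dot Av,v\rangle .
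\end{aligned}$$
The first line is at least $2\varepsilon^2/c$, because $m\ge2$. The second is at most $\varepsilon$ in absolute value. Since $\dot b<0$, the third is at least
$$(m-1)\big(1-b_1^2(1+\eta)\big)-\eta\ \ge\ c$$
for small $\eta$. As $(2\varepsilon^2/c)\cdot c>\varepsilon^2$, the Ricci tensor is positive definite on every plane containing $\nu$. This proves (a). ∎

By (b) and the gluing lemma, a Ricci-positive manifold with a boundary component isometric to $(Z,h_t)$ can be attached, after scaling by $e^t$, in either of two ways:

- **(In)** to $[t,\infty)\times Z$, if that component has $\mathrm{II}\ge1$ before scaling;
- **(Out)** to $(-\infty,t]\times Z$, if it has $\mathrm{II}\ge-\beta$ before scaling.

## 3. Shrinking a core

**Lemma 2.** *Let $K$ be a core. There are $a>0$ and a smooth family of metrics $k_s$ on $K$, for $0<s\le s_0<1/24$, such that:*

- *$\mathrm{Ric}_{k_s}\ge1$;*
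- *$(K,k_s)$ is the union of the boundary collar*
$$du^2+a^2(u-u^2)^2ds_{n-1}^2,\qquad 3s\le u\le\tfrac14,$$
*and a piece of diameter $O(s)$ and volume $O(s^n)$;*
- *the region $\{u\ge1/8\}$ and its metric do not depend on $s$.*

*In particular, each $(K,k_s)$ is a core.*

*Proof.* The metric $dr^2+f(r)^2ds_{n-1}^2$ has Ricci eigenvalues $-(n-1)f''/f$ and $-f''/f+(n-2)(1-f'^2)/f^2$. Thus
$$\mathrm{Ric}\ge-f''/f\qquad\text{if } f''\le0\text{ and }|f'|\le1. \tag{1}$$

Scale $K$ so that its boundary is the unit sphere, with $\mathrm{II}\ge\mu>0$. Choose a smooth $p:[1,\infty)\to(0,\infty)$ with $p''<0$ on $[1,3)$ and $p(r)=r$ for $r\ge3$. Then $1\le p'\le p'(1)$ and $p(r)\le r$. Choose $a>0$ with $ap'(1)<\min(\mu,1)$.

By (1), the metric $dr^2+a^2p^2ds_{n-1}^2$ on $[1,\infty)\times S^{n-1}$ has $\mathrm{Ric}>0$ for $r<3$. Since $\mu/(ap(1))>p'(1)/p(1)$, we can glue in $K$, scaled by $ap(1)$, leaving $\{r\ge3/2\}$ unchanged. Call the resulting metric $\hat k$. Sublevel sets of $r$ are understood to include $K$.

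Let $\chi(r)$ be a cutoff that is $0$ near $\{r\le3/2\}$ and $1$ for $r\ge2$. For small $s$, define $\hat k_s$ on $\{r\le1/(4s)\}$ by replacing the warping function $ap$ with
$$f_s=a\,(p-s\chi r^2).$$
On the compact set $\{r\le2\}$, the metrics $\hat k_s$ converge smoothly to the Ricci-positive metric $\hat k$. So $\mathrm{Ric}_{\hat k_s}\ge s^2$ there for small $s$. On $2\le r\le1/(4s)$ we have
$$0<f_s\le a/(4s),\qquad 0<f_s'<1,\qquad f_s''\le-2as,$$
so $\mathrm{Ric}_{\hat k_s}\ge8s^2$ by (1).

Put $k_s=s^2\hat k_s$ and $u=sr$. The first two claims follow, with $\{r\le3\}$ as the small piece. Each domain $\{r\le1/(4s)\}$ is $K$ with a collar attached. Identify these domains with $K$ by stretching the collar, smoothly in $s$ and preserving the coordinate $u$ on $\{u\ge1/8\}$. ∎

Let $K_i$ be the core obtained from $M_i$. From now on it carries the metric $k_{s_0}$ of Lemma 2, with the same $s_0$ for all $i$.

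## 4. Attaching the cores to a sphere

Let $\Sigma$ be the Euclidean unit sphere in $\mathbb R^2\times\mathbb R^{n-1}$, and let $x=(x_1,x_2)$ be the coordinate on the first factor. Choose unit vectors $e_1,\dots,e_\ell\in\mathbb R^2$ and a small $\rho>0$ such that the caps
$$B_i=\Sigma\cap\{\langle x,e_i\rangle>\cos\rho\}$$
have disjoint closures contained in $\{x_1>1/2\}$. Let $Q$ be obtained from $\Sigma$ by replacing each $B_i$ with $K_i$, joined by a neck $[0,1]\times S^{n-1}$.

**Lemma 3.** *For suitable attaching maps, $Q$ has a metric $g$ with $\mathrm{Ric}>0$ such that:*

- *on $K_i\setminus\{u>1/5\}$, the metric $g$ is a constant multiple of $k_{s_0}$;*
- *on $\Sigma\cap\{0<x_1\le1/2\}$, we have $\sec>0$ and $\nabla^2x_1<0$.*

*Proof.* **The ambient metric.** Fix $\kappa$ with $\cos\rho<\kappa<1$. Let $r$ be the radial coordinate on $\mathbb R^{n-1}$. For $L\ge0$, give $\mathbb R^2\times\mathbb R^{n-1}$ the smooth metric
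$$|dx|^2+dr^2+F_L(r)^2ds_{n-2}^2,\qquad F_L(r)=r(1+Lr^2)^{(\kappa-1)/2}.$$
Put
$$q=\frac{rF_L'}{F_L}=\frac{1+\kappa Lr^2}{1+Lr^2}\in[\kappa,1].$$
Both $q$ and $F_L/r$ are positive, at most $1$, and nonincreasing in $r$. The same therefore holds for their product $F_L'$, so the metric has $\sec\ge0$.

The function $R=(|x|^2+r^2)^{1/2}$ satisfies $|\nabla R|=1$ and
$$\nabla^2(R^2/2)=|dx|^2+dr^2+qF_L^2ds_{n-2}^2 .$$
Hence $\Sigma=\{R=1\}$ has $\kappa\le\mathrm{II}_\Sigma\le1$. By the Gauss equation it has $\sec\ge\kappa^2$.

For a unit vector $e\in\mathbb R^2$, the function $\xi=\langle x,e\rangle$ has parallel unit gradient, and its normal derivative along $\Sigma$ is $\xi$. So its restriction to $\Sigma$ satisfies
$$|\nabla\xi|^2=1-\xi^2,\qquad \nabla^2\xi=-\xi\,\mathrm{II}_\Sigma .$$
Taking $\xi=x_1$ gives $\nabla^2x_1<0$ where $x_1>0$. Taking $e=e_i$ shows that
$$\text{the boundary of }\ \Sigma\setminus\textstyle\bigcup_iB_i\ \text{ has }\ \mathrm{II}\ge-\cot\rho. \tag{2}$$

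Each $\partial B_i$ is the sphere of radius $\sin\rho$ in the hyperplane $\{\langle x,e_i\rangle=\cos\rho\}\cong\mathbb R\times\mathbb R^{n-1}$. Its metric is
$$\gamma_L=\sin^2\!\rho\;d\theta^2+F_L(\sin\rho\,\sin\theta)^2ds_{n-2}^2,\qquad 0\le\theta\le\pi .$$
The argument used for $\Sigma$, applied in this hyperplane, gives $\sec_{\gamma_L}\ge\kappa^2/\sin^2\rho$. The metric $\gamma_0$ is round. Since $n\ge3$, the volume $V_L$ of $\gamma_L$ decreases to $0$ as $L\to\infty$.

**The necks.** Consider the path
$$\bar h_s=\frac{\kappa^2}{\sin^2\rho}\Big(\frac{V_L}{V_s}\Big)^{2/(n-1)}\gamma_s,\qquad 0\le s\le L .$$
It has constant volume, and it has $\sec\ge1$ because $V_L\le V_s$.

The initial metric $\bar h_0$ is round of radius $\kappa(V_L/V_0)^{1/(n-1)}$. Fix $L$ so large that every $K_i$, scaled to have this boundary radius, has $\mathrm{II}\ge1$.

The final metric $\bar h_L$ is the metric on each boundary component of $\Sigma\setminus\bigcup_i B_i$ after scaling by $\kappa/\sin\rho$. By (2), these scaled components have $\mathrm{II}\ge-\beta$, where $\beta=\cos\rho/\kappa<1$.

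Reparametrize the path to be constant near its ends, extend it constantly to $\mathbb R$, and apply Lemma 1 with this $\beta$. Choose $t_0<t_1$ with $h_{t_0}$ isometric to $\bar h_0$ and $h_{t_1}$ isometric to $\bar h_L$. Take $\ell$ copies of $[t_0,t_1]\times S^{n-1}$ as necks. Attach the cores by (In) and the punctured sphere by (Out), smoothing only very near the seams. ∎

## 5. The double bounds

Choose a smooth function $\zeta$ with $\zeta=0$ on $[1/2,\infty)$, with $\zeta'<0<\zeta''$ on $(-\infty,1/2)$, and with $\zeta(1/4)=1$. Define $\psi:Q\to\mathbb R$ by $\psi=\zeta(x_1)$ on $\Sigma\cap\{x_1\le1/2\}$ and $\psi=0$ elsewhere. By Lemma 3,
$$\sec>0\quad\text{and}\quad\nabla^2\psi=\zeta''dx_1^2+\zeta'\nabla^2x_1>0\qquad\text{on }\{0<\psi\le1\}. \tag{3}$$
In the product $(Q\times\mathbb R,\ g+d\tau^2)$ put
$$N=\{\psi+\tau^2\le1\},\qquad X=\partial N .$$
Since $1$ is a regular value of $\psi+\tau^2$, the set $N$ is a smooth compact manifold with boundary. The boundary $X$ is the union of the two graphs $\tau=\pm\sqrt{1-\psi}$, so it is the double of $P=\{\psi\le1\}$. Let $g_X$ be its induced metric. It contains two isometric copies of $\{\psi=0\}$, and hence two copies of each core.

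**Lemma 4.** *There are $\phi\in C^\infty(N)$ and $\delta_0>0$ such that:*

- *$e^{2\delta\phi}g_X$ has $\mathrm{Ric}>0$ for $0\le\delta\le\delta_0$;*
- *$\big(N,\,e^{2\delta_0\phi}(g+d\tau^2)\big)$ has $\mathrm{Ric}>0$ and $\mathrm{II}>0$.*

*Proof.* In the product metric, the second fundamental form of $X$ is a positive multiple of $(\nabla^2\psi+2d\tau^2)|_{TX}$. Where $\psi>0$, it is positive definite by (3), and the Gauss equation gives $\sec_X>0$. Where $\psi=0$, we have $\tau=\pm1$, $\nu=\pm\partial_\tau$ and $\mathrm{II}=0$, so $\mathrm{Ric}_X=\mathrm{Ric}_Q>0$. Thus $g_X$ is Ricci-positive, and the first claim holds for any $\phi$ once $\delta_0$ is small.

Solve $\Delta w=2n+1$ on $P$ with $w=0$ on $\partial P$, and put $\phi=\tau^2-w$. Consider the metrics $e^{2\delta\phi}(g+d\tau^2)$ on $N$. At $\delta=0$, both $\mathrm{Ric}$ and $\mathrm{II}$ are nonnegative. The null vectors of $\mathrm{Ric}$ are the multiples of $\partial_\tau$, and those of $\mathrm{II}$ lie over $\{\psi=0\}$. On unit null vectors, the conformal change formulas give
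$$\begin{aligned}
\partial_\delta\big|_{\delta=0}\,\mathrm{Ric}(\partial_\tau,\partial_\tau)&=-(n-1)\,\partial_\tau^2\phi-\Delta\phi=\Delta w-2n=1,\\
\partial_\delta\big|_{\delta=0}\,\mathrm{II}(v,v)&=\partial_\nu\phi=2 .
\end{aligned}$$
So, on the compact unit tangent bundles, each form has positive $\delta$-derivative in a neighbourhood of its null set, and a positive lower bound outside that neighbourhood. Both are therefore positive definite for small $\delta>0$. ∎

## 6. Proof of the theorem

**The cross sections.** In each of the $2\ell$ cores of $(X,g_X)$, we may replace $k_{s_0}$ on $K_i\setminus\{u\ge1/8\}$ by any $k_s$, with the same constant scale factor. This gives a smooth family of metrics on $X$ parametrized by $(0,s_0]^{2\ell}$. Let $\mathcal F$ consist of this family together with the path $e^{2\delta\phi}g_X$ from $g_X$ to $g_*=e^{2\delta_0\phi}g_X$.

The Ricci curvatures and volumes of the metrics in $\mathcal F$ have a common positive lower bound. Rescale all these metrics to have the same volume, and keep their names. If this volume is small enough, then:

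- every metric in $\mathcal F$ has $\mathrm{Ric}\ge n-1$;
- $(X,g_*)$ bounds a scaled copy of $N$ with $\mathrm{Ric}>0$ and $\mathrm{II}\ge1$.

Let $g_{i,s}\in\mathcal F$ have parameter $s_0$ on one copy of $K_i$ and parameter $s$ on the other $2\ell-1$ cores. As $s\to0$, the volumes before rescaling converge by Lemma 2, so the scale factors converge to a positive number. By Lemma 2 and (C), the spaces $(X,g_{i,s})$ converge to a length space $Z_i$. In $Z_i$, each of the other cores has become a disc $\{0\le u\le1/4\}$ with one conical point.

Topologically, $X$ is the double of the disc $\Sigma\cap\{x_1\ge1/4\}$, which is a sphere, with $2\ell$ standard balls replaced by cores. So $Z_i$ is a sphere with one standard ball replaced by $K_i$, that is, $Z_i=K_i\cup D^n$. Every homeomorphism of $S^{n-1}$ extends radially over $D^n$, so $Z_i$ is homeomorphic to $M_i$.

**The space $Y$.** Any two members of $\mathcal F$ are joined in $\mathcal F$ by a smooth path that is constant near its ends. Concatenate such paths to get a smooth path $\mathbb R\to\mathcal F$ that visits each of the countably many metrics
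$$g_*\qquad\text{and}\qquad g_{i,s_0/j}\quad(1\le i\le\ell,\ j\ge1)$$
at arbitrarily negative times. Apply Lemma 1 with $\beta=1/2$ to obtain $h_t$, $b$ and the metric $G$ on $\mathbb R\times X$.

By Myers' theorem, the slice $\{t\}\times X$ has diameter at most $\pi e^t$. Since $1/2<b<1$, the completion $Y$ of $(\mathbb R\times X,G)$ adds exactly one point $y$, at $t=-\infty$. Points of $\{t\}\times X$ lie at distance between $e^t$ and $2e^t$ from $y$.

**$Y$ is a non-collapsed Ricci limit space.** Choose $t_k\to-\infty$ with $h_{t_k}$ isometric to $g_*$. By (In), attach $N$ to $[t_k,\infty)\times X$, leaving a neighbourhood of $\{t\ge t_k+1\}$ unchanged. This gives complete $(n+1)$-manifolds $W_k$ with $\mathrm{Ric}>0$.

Put $r_k=e^{t_k+1}$, and let $D_k\subset W_k$ be the compact region bounded by $\{t_k+1\}\times X$. By Lemma 1(b), its boundary has $\mathrm{II}>1/(2r_k)$. Since $\mathrm{Ric}>0$, the Riccati inequality shows that every inward normal geodesic reaches a focal point within distance $2r_k$. So every point of $D_k$ is within $2r_k$ of $\partial D_k$, and
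$$\operatorname{diam}D_k\le(4+\pi)r_k\to0 .$$

Pick $y_k\in D_k$. By (C), $(W_k,y_k)$ converges to $(Y,y)$. For large $k$, the ball $B_1(y_k)$ contains the fixed region $([-3,-2]\times X,\,G)$. Hence the sequence is non-collapsed.

**The tangent cones.** Fix $i$, and choose $t_j\to-\infty$ with $h_{t_j}$ isometric to $g_{i,s_0/j}$. In the coordinate $r=e^{t-t_j}$,
$$e^{-2t_j}G=b(t_j+\log r)^{-2}dr^2+r^2h_{t_j+\log r}.$$
Let $b_1=\lim_{t\to-\infty}b(t)$. We compare this metric with $b_1^{-2}dr^2+r^2h_{t_j}$, which is the metric cone over $(X,b_1^2h_{t_j})$.

Fix $\Lambda>1$. By Lemma 1(c), the ratio of the two metrics tends to $1$ uniformly on $\{1/\Lambda\le r\le\Lambda\}$ as $j\to\infty$. In both metrics, $\{r\le1/\Lambda\}$ has diameter at most $4/\Lambda$, and $\{r\le\Lambda\}$ contains the ball of radius $\Lambda$ about the tip. Letting $j\to\infty$ and then $\Lambda\to\infty$, and using (C), we see that the pointed Gromov–Hausdorff distance between $(Y,e^{-t_j}d_Y,y)$ and $C(X,b_1^2h_{t_j})$ tends to $0$.

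Let $d_i$ be $b_1$ times the metric of $Z_i$, transported to $M_i$. Then $(X,b_1^2h_{t_j})\to(M_i,d_i)$, and by the cone distance formula the cones converge as well. Therefore
$$(Y,\,e^{-t_j}d_Y,\,y)\longrightarrow C(M_i,d_i),$$
and $C(M_i,d_i)$ is a tangent cone of $Y$ at $y$ for every $i$. ∎
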